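\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\D}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}

\title[Finite-growth contragredient Lie superalgebras]{Finite-growth contragredient Lie superalgebras: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hoyt--Serganova classification of finite-growth contragredient Lie superalgebras whose Cartan matrix is indecomposable and has no zero rows. The non-symmetrizable matrices are all obtained from one integrality test, without classifying regular Kac--Moody superalgebras. The proof also shows that the original list is incomplete, and supplies the missing family.
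\end{abstract}

\maketitle

\section{Introduction}

The contragredient Lie superalgebras $\g(A)$ of finite growth were determined by Kac for Lie algebras \cite{K68} and for matrices with nonzero diagonal entries \cite{K78}, and by van de Leur for symmetrizable matrices \cite{L86,L89}. Hoyt and Serganova \cite{HS} treated arbitrary matrices; see also the survey \cite{H16}. Their proof rests on Hoyt's classification of regular Kac--Moody superalgebras \cite{H10}, which enlarges Dynkin diagrams case by case and uses integrable modules over affine superalgebras. Here we prove the following theorem without those tools.

\begin{theorem}\label{main}
Let $A$ be indecomposable and without zero rows, and assume that $\g(A)$ has finite growth. If $A$ is symmetrizable, then $\g(A)$ is one of the finite-dimensional or affine superalgebras of \cite{L86,L89}. Otherwise, up to permuting indices and rescaling rows, $A$ appears in Table~\ref{tab}.
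\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|p{11cm}|}
\hline
$q(n)^{(2)}$, $n\ge3$ &
The indices are residues modulo $n$, and an odd number of them are odd indices. The triple $(a_{i,i-1},a_{ii},a_{i,i+1})$ is $(-1,2,-1)$ if the index $i$ is even and $(-1,0,1)$ if it is odd. All other entries vanish.\\
\hline
$S(1,2,a)$, $a\ne0$ &
The rows are $(0,-a,a-1)$, $(-a,0,a+1)$, $(-1,-1,2)$. The first two indices are odd and the third is even.\\
\hline
$\D_{r,s}$, $r+s\ge1$ &
There is an even index $j$, together with $r$ short and $s$ long arms. A short arm consists of an odd $k$ and an even $l$, with $a_{jk}=a_{lk}=-1$ and $a_{kl}=1$. A long arm has in addition an even $l'$, with $a_{kl'}=a_{l'k}=-1$. Even indices have diagonal entry $2$. All other entries, including $a_{kj}$, vanish.\\
\hline
\end{tabular}
\medskip
\caption{The non-symmetrizable matrices.}\label{tab}
\end{table}

The matrices $\D_{1,0}$ and $\D_{0,1}$ are the $D(2,1,0)$ and $\widehat D(2,1,0)$ of \cite{HS}. The matrices $\D_{r,s}$ with $r+s\ge2$ are missing from \cite[Table 8.1]{HS}, and \emph{the main theorem of \cite{HS} is false as printed}. For example,
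\[
\D_{2,0}=\begin{pmatrix}
2&-1&0&0&0\\ 1&0&0&0&0\\ 0&-1&2&-1&0\\ 0&0&0&0&1\\ 0&0&0&-1&2
\end{pmatrix}
\]
is indecomposable and non-symmetrizable and has no zero rows. It defines the superalgebra $sl(2)\ltimes(psl(2|2)\oplus psl(2|2))$ of dimension $(15|16)$; see Section~\ref{descr}. The only finite-dimensional entry of \cite[Table 8.1]{HS} has dimension $(9|8)$. The induction in \cite[\S7]{HS} adds one vertex at a time and assumes that no zero row appears on the way, whereas the upper left $4\times4$ block of $\D_{2,0}$ has a zero row. Theorem~\ref{main} has the same hypotheses as \cite[Theorem 1.1]{HS}, and the same conclusion for every matrix outside the omitted family.

The first alternative of Theorem~\ref{main} is exactly van de Leur's theorem, and we quote it, as \cite{HS} does. Our proof of the second alternative uses no classification result, not even for Lie algebras. We first prove an integrality test that applies to non-simple root vectors as well as simple ones. A non-symmetrizable matrix contains either an unbalanced cycle or a zero entry opposite a nonzero one. In the first case we examine a shortest such cycle over all odd reflections. In the second case a single even root determines a whole arm of $\D_{r,s}$. Symmetrizable subdiagrams never have to be listed.

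Several ingredients come from earlier work. Odd reflections appear in \cite{LSS}, and detecting infinite growth on small subalgebras goes back to \cite{K68}. The count of products in Section~\ref{growth} and the use of auxiliary even roots follow \cite[\S\S3,5]{HS}; we combine the count with the commutator trick from the usual proof of Bernstein's inequality. The equations for a triangle of isotropic roots are in \cite{H10}. Lemma~\ref{whole} is an elementary version of the non-extendability argument of \cite{H10}, which builds on \cite{KW}.

\section{Definitions}\label{defs}

Let $A=(a_{ij})$ be a complex $n\times n$ matrix, each index of which is declared even or odd. Take a space $\h$ of dimension $n+\operatorname{cork}A$, with independent $h_i\in\h$ and independent $\alpha_i\in\h^*$ such that $\alpha_j(h_i)=a_{ij}$. The superalgebra $\g(A)$ is generated by the even abelian subalgebra $\h$ and elements $X_i,Y_i$ of weights $\pm\alpha_i$ and of the parity of $i$. They satisfy $[X_i,Y_j]=\delta_{ij}h_i$, and no nonzero ideal meets $\h$ trivially. \emph{Finite growth} means that $\dim\g_t$ is polynomially bounded for the grading $\deg X_i=-\deg Y_i=1$.

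Distinct indices $i,j$ are \emph{adjacent} if $(a_{ij},a_{ji})\ne(0,0)$, and $A$ is \emph{indecomposable} if the resulting graph is connected. A matrix is \emph{symmetrizable} if rescaling its rows makes it symmetric. If $a_{ij}a_{ji}\neq0$ on every edge, this holds exactly when the product of the ratios $a_{ij}/a_{ji}$ around every cycle is $1$ (cf.\ \cite[Exercise 2.1]{K90}). Until Section~\ref{descr}, $\g=\g(A)$ satisfies the hypotheses of Theorem~\ref{main}.

A \emph{pair} of weight $\beta\ne0$ is an element $(e,f)\in\g_\beta\times\g_{-\beta}$, and its \emph{coroot} is $h=[e,f]$. We usually name a pair by its weight, and we rescale $h$ freely by rescaling $f$. The pair is \emph{noncentral} if some root is nonzero on $h$. Pairs $(e,f)$ and $(e',f')$ are \emph{compatible} if $[e,f']=[e',f]=0$. Their \emph{sum} $([e,e'],[f,f'])$ then has weight $\beta+\beta'$ and, by the Jacobi identity, coroot
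\begin{equation}\label{sum}
\pm\bigl(\beta(h')\,h+\beta'(h)\,h'\bigr).
\end{equation}
The sum is compatible with any pair that is compatible with both summands. If $\beta$ is odd and $\beta(h)=2$, the \emph{double} $([e,e],[f,f])$ is an even pair of weight $2\beta$, with rescaled coroot $h/2$. It is compatible with any pair compatible with $\beta$.

A \emph{system} is a finite family of mutually compatible noncentral pairs, called its \emph{vertices}. In any system we write $\alpha_i,h_i$ for the weights and coroots, and $a_{ij}=\alpha_j(h_i)$. A vertex is \emph{isotropic} if it is odd and $a_{ii}=0$. It is \emph{non-isotropic} if $a_{ii}\ne0$, and then we normalize $a_{ii}=2$. Doubling a vertex does not affect symmetrizability. We shall often use that \emph{the sum of an isotropic vertex $k$ and an adjacent vertex $i$ is noncentral}. Indeed, its coroot $a_{ik}h_k+a_{ki}h_i$ is either nonzero on $\alpha_k$ or a nonzero multiple of $h_k$ or $h_i$.

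A \emph{base} is a system that has independent weights and generates $\g$ together with $\h$. Its matrix has no zero rows. The original pairs $(X_i,Y_i)$ form a base. Relative to any base, the coefficients of a root all have the same sign. Hence \emph{two pairs are compatible if the difference of their weights has coefficients of both signs}; we use this without comment. For the pairs $(X_i,Y_i)$ of any base,
\begin{equation}\label{zero}
[X_k,X_k]=0\quad(k\text{ isotropic}),\qquad [X_i,X_j]=0\quad(i\ne j\text{ not adjacent}),
\end{equation}
and likewise for the $Y$'s. Indeed, these elements commute with all the $Y$'s, so they generate an ideal meeting $\h$ trivially.

\section{Integrality and finite growth}\label{growth}

This is the only section of the proof that uses the growth hypothesis directly.

\begin{theorem}\label{test}
Let $\beta,\beta'$ be compatible pairs with coroots $h,h'$, and let $\beta'$ be noncentral.
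\begin{enumerate}
\item[(a)] If $\beta$ is even and $\beta(h)=0$, then $\beta'(h)=0$.
\item[(b)] If $\beta(h)=2$, then $\beta'(h)$ is a nonpositive integer, divisible by $2$ when $\beta$ is odd. Moreover, $\beta'(h)=0$ implies $\beta(h')=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By doubling we may assume that $\beta$ is even. Let the pairs be $(e,f)$ and $(e',f')$. Put $a=\beta(h)$, $b=\beta'(h)$, $c=\beta(h')$, $d=\beta'(h')$, and
\begin{gather*}
E_m=(\ad e)^me',\qquad F_m=(\ad f)^mf',\qquad \mu_m=\beta'+m\beta,\\
H_m=bh'+mch,\qquad\lambda_m=m\bigl(b+\tfrac12(m-1)a\bigr),\qquad \kappa_m=\lambda_2\cdots\lambda_m.
\end{gather*}
Then $[f,E_m]=-\lambda_mE_{m-1}$ and $[e,F_m]=-\lambda_mF_{m-1}$, so
\[
[E_m,F_t]=[e,[E_{m-1},F_t]]+\lambda_t[E_{m-1},F_{t-1}]
=[f,[E_m,F_{t-1}]]+\lambda_m[E_{m-1},F_{t-1}].
\]
Starting from $[E_0,F_1]=cf$ and $[E_1,F_0]=-ce$, induction gives, for $m\geq1$,
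\begin{equation}\label{string}
[E_{m-1},F_m]=\kappa_mcf,\qquad [E_m,F_m]=\kappa_mH_m,\qquad [E_m,F_t]=0\ \text{ if }|m-t|\ge2.
\end{equation}
We also have
\begin{equation}\label{poly}
\mu_t(H_m)=ac\,mt+bc\,(m+t)+bd.
\end{equation}
Both (a) and (b) follow if $b=c=0$, or if $\lambda_m=0$ for some $m\ge2$. Suppose that neither holds. Then $(b,c)\neq(0,0)$, $(a,b)\ne(0,0)$, and all $\kappa_m\ne0$. We choose an integer $m_0\ge2$ and a weight vector $u\ne0$ as follows.

\emph{Case 1: $(c,d)\ne(0,0)$.} The polynomial \eqref{poly} is nonzero, and its ratio to its leading homogeneous part tends to $1$ as $m,t\to\infty$. So for some $m_0$ its values with $m,t\ge m_0$ lie in an open half-plane bounded by a line through $0$. No nonempty sum of these values vanishes. Put $u=E_{m_0}$, which is nonzero by \eqref{string}.

\emph{Case 2: $c=d=0$.} Now $H_m=bh'$, with $b\ne0$, commutes with all $E_t$ and $F_t$. Put $m_0=2$, and let $u$ be a root vector with $[h',u]\ne0$.

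Let $M=\{m_0+2,m_0+4,\dots,m_0+2N\}$, and let $E_m,F_m$ act on $\g$ by the adjoint action. For $S=\{m_1<\dots<m_r\}\subseteq M$ and an operator $P$ on $\g$, put
\[
P_S=E_{m_1}\cdots E_{m_r},\qquad \varphi_S(P)=[F_{m_r},[\dots,[F_{m_1},P]\dots]](u),
\]
where the brackets are supercommutators. In Case 1 each $F_m$ with $m\in M$ kills $u$, so $\varphi_S(P)=F_{m_r}\cdots F_{m_1}Pu$. Moreover, $F_mP_Tu$ is a nonzero multiple of $P_{T\setminus\{m\}}u$ if $m\in T$, by the choice of $m_0$, and is zero otherwise. In Case 2, $[F_m,P_T]$ is a nonzero multiple of $P_{T\setminus\{m\}}\ad h'$ if $m\in T$, and is zero otherwise. In both cases, therefore,
\[
\varphi_S(P_S)\ne0,\qquad \varphi_S(P_T)=0\ \text{ unless }S\subseteq T.
\]

Write $V_R=\bigoplus_{|t|\le R}\g_t$. The degrees of $E_m$ and $F_m$ are $O(m)$. Hence there is $R=O(N^2)$ such that every $P_S$ maps $V_R$ into $V_{2R}$, and every $\varphi_S(P)$ depends only on $P|_{V_R}$. The $2^N$ maps $P_T|_{V_R}$ are independent: given a nontrivial relation, apply $\varphi_S$ with $S$ maximal among the sets occurring in it. Thus $2^N\le\dim V_R\cdot\dim V_{2R}$ for all $N$, which contradicts finite growth.
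\end{proof}

We refer to Theorem~\ref{test} as \emph{testing $\beta$ against $\beta'$}.

\begin{corollary}\label{entries}
In a base, every even vertex is non-isotropic. If $i$ is non-isotropic and $j$ is adjacent to it, then $a_{ij}$ is a negative integer, divisible by $2$ when $i$ is odd. If $a_{kj}=0\ne a_{jk}$, then $k$ is isotropic and $j$ is even.
\end{corollary}

\begin{proof}
The first two claims follow from (a) and (b), since no row is zero. If $a_{kj}=0\ne a_{jk}$, they show that $k$ is isotropic. By \eqref{sum}, the pair $\alpha_k+\alpha_j$ has coroot $h_k$, on which its weight vanishes. Choose $l$ with $a_{kl}\ne0$. Testing $\alpha_k+\alpha_j$ against $\alpha_l$ shows that $\alpha_k+\alpha_j$ cannot be even.
\end{proof}

An isotropic vertex $k$ of a base is \emph{singular} if $a_{kj}=0\ne a_{jk}$ for some $j$. Otherwise it is \emph{regular}, and then $a_{ki}a_{ik}\ne0$ for all $i$ adjacent to $k$.

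\section{Odd reflections}

Let $k$ be a regular isotropic vertex of a base. The \emph{reflection at $k$} replaces $(X_k,Y_k)$ by $(Y_k,X_k)$, replaces each adjacent vertex $i$ by its sum with $k$, and keeps the other vertices. Before normalization,
\begin{equation}\label{refl}
\alpha_k'=-\alpha_k,\quad h'_k=h_k;\qquad
\alpha_i'=\alpha_i+\alpha_k,\quad h_i'=h_i+\frac{a_{ik}}{a_{ki}}h_k,\quad a'_{ii}=a_{ii}+2a_{ik}.
\end{equation}
So a neighbour $i$ of $k$ is isotropic after the reflection exactly when $a_{ii}=2$ and $a_{ik}=-1$.

\begin{lemma}\label{reflection}
The result is a base. In it $k$ is again regular, and a second reflection at $k$ restores the weights and coroots. For every set of vertices $J\ni k$, the submatrix $A'_J$ is symmetrizable, or indecomposable, if and only if $A_J$ is.
\end{lemma}

\begin{proof}
The new pairs are noncentral. They are compatible with $(Y_k,X_k)$ by \eqref{zero}, and with each other by signs. Together with $\h$ they generate $\g$, since $[Y_k,[X_k,X_i]]=a_{ki}X_i$ and similarly for $Y_i$. From $a'_{ki}=a_{ki}$ and $a'_{ik}=-a_{ik}$ we get the second claim.

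Suppose the rows are scaled so that $A_J$ is symmetric. After changing the sign of $h'_k$, \eqref{refl} applies one and the same substitution to the weights and the coroots indexed by $J$, so $A'_J$ is symmetric. A block decomposition of $A_J$ is preserved, because the reflection acts within one block. The converses follow by reflecting back.
\end{proof}

From now on, ``base'' means one obtained from the original base by a sequence of such reflections. Its matrix is therefore indecomposable.

\section{Even roots}

\begin{lemma}\label{two}
Let $1,2$ be even non-isotropic vertices of a system, with $a_{12},a_{21}\le-2$. Then $a_{12}=a_{21}=-2$, and no other vertex is adjacent to $1$ or $2$.
\end{lemma}

\begin{proof}
Put $p=-a_{12}$ and $q=-a_{21}$, and use \eqref{string} and \eqref{poly} with $\beta=\alpha_1$, $\beta'=\alpha_2$. The even pair $(E_1,F_1)$ has coroot $H_1=-qh_1-ph_2$, and $\mu_1(H_1)=2(pq-p-q)\ge0$. By Theorem~\ref{test}, the weight of every noncentral pair compatible with it is nonpositive on $H_1$. For another vertex $x$ we have $a_{1x},a_{2x}\le0$, so this forces $a_{1x}=a_{2x}=0$. Then $a_{x1}=a_{x2}=0$ as well.

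If $p\ge3$, the pair $(E_p,F_p)$ is compatible with $(E_1,F_1)$. It is noncentral, since $\kappa_p\ne0$ and $\mu_p(H_p)=-2p$. But $\mu_p(H_1)=p(pq-q-2)>0$, a contradiction. So $p=2$, and by symmetry $q=2$.
\end{proof}

\begin{lemma}\label{cycle}
If a system is a chordless cycle of $m\ge3$ even non-isotropic vertices, then $a_{ij}=-1$ for all adjacent $i,j$.
\end{lemma}

\begin{proof}
Take any edge $\{1,2\}$. By Lemma~\ref{two} we may assume that $a_{12}=-1$; put $q=-a_{21}$. Replace $1$ and $2$ by their sum, whose normalized coroot is $H=qh_1+h_2$. Let $x$ be the other neighbour of $1$. If $m=3$, then $\alpha_x(H)\le-q-1$ and $(\alpha_1+\alpha_2)(h_x)\le-2$, so $q=1$ by Lemma~\ref{two}. If $m>3$, the new system is a shorter chordless cycle. By induction $qa_{1x}=\alpha_x(H)=-1$, and again $q=1$.
\end{proof}

\begin{lemma}\label{S}
Suppose that some base has adjacent isotropic vertices $1,2$ and a non-isotropic vertex $3$ such that $A_{\{1,2,3\}}$ is not symmetrizable. Then the original matrix $A$ is $S(1,2,a)$ for some $a\neq0$.
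\end{lemma}

\begin{proof}
By Corollary~\ref{entries} we can scale the rows so that
\[
A_{\{1,2,3\}}=\begin{pmatrix}0&1&u\\1&0&v\\-p&-q&2\end{pmatrix},\qquad p,q\in\mathbb Z_{\ge0}.
\]
The vertex $3$ is adjacent to $1$ or $2$, say $p>0$. The even pair $\gamma=\alpha_1+\alpha_2$ has coroot $H=h_1+h_2$, with $\alpha_1(H)=\alpha_2(H)=1$. Test it against $\alpha_1+\alpha_3$, whose coroot is $uh_3-ph_1$. This gives $1+u+v\in\mathbb Z_{\le0}$. If $1+u+v=0$, it also gives $u(p+q)+p=0$. Then $(u,v)=(-p,-q)/(p+q)$ and the submatrix is symmetrizable. Hence $u+v\le-2$. Also $q>0$, for otherwise $v=0\ne u$ and the submatrix is again symmetrizable.

Replace $1$ and $2$ by $\gamma$. In this system $\alpha_3(H)=u+v\le-2$ and $\gamma(h_3)=-p-q\le-2$. If $3$ were odd, then $p,q\ge2$, and doubling $3$ would give entries at most $-4$ and $-2$, contrary to Lemma~\ref{two}. So $3$ is even, and that lemma gives $u+v=-2$ and $p=q=1$.

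The same lemma shows that any further vertex $x$ of the base is not adjacent to $3$ and has $\alpha_x(H)=0$. If $x$ were adjacent to $i\in\{1,2\}$, then $(\alpha_i+\alpha_x)(H)=1$ would violate Theorem~\ref{test}. Hence $n=3$. Since the matrix is not symmetrizable, $u\ne-1$. Writing $u=-1+1/a$ and $v=-1-1/a$, we obtain $S(1,2,a)$.

Finally, reflect this base at a regular isotropic vertex, say $1$. Then $2$ becomes non-isotropic and $3$ becomes isotropic. By Lemma~\ref{reflection} the hypothesis of the present lemma holds again. So the family $S(1,2,a)$ is closed under reflections, and it contains $A$.
\end{proof}

\section{Regular case}

\begin{theorem}\label{regular}
Suppose that no base has a singular vertex and that $A$ is not symmetrizable. Then $A$ is $S(1,2,a)$ or $q(n)^{(2)}$.
\end{theorem}

Assume throughout this section that $A$ is not of the form $S(1,2,a)$. Let $m$ be the least size of a set $J$ of vertices, in any base, for which $A_J$ is not symmetrizable. Call such a set of size $m$ \emph{minimal}.

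A minimal set is a chordless cycle with $m\ge3$. Indeed, it contains a cycle whose product of ratios is not $1$, and a chord would split this cycle into two shorter ones, one of which has the same property. A minimal set contains an isotropic vertex, by doubling and Lemma~\ref{cycle}. It remains minimal after reflection at any of its isotropic vertices, by Lemma~\ref{reflection}.

Number $J$ cyclically. Call $i\in J$ \emph{standard} if $(a_{i,i-1},a_{ii},a_{i,i+1})$ is proportional to $(-1,2,-1)$ or to $(-1,0,1)$. By Corollary~\ref{entries}, $i$ is even in the first case and odd in the second.

\begin{lemma}\label{standard}
All vertices of a minimal set $J$ are standard, and an odd number of them are isotropic.
\end{lemma}

\begin{proof}
The second claim follows from the first, because the product of the ratios around $J$ is not $1$.

\emph{Suppose that $m\ge4$.} Let $k\in J$ be isotropic, with neighbours $i,l$ in $J$. Reflection at $k$ gives $a'_{il}=a_{ik}(1+a_{kl}/a_{ki})$. The reflected cycle contains no triangle, so $a'_{il}=0$. Thus isotropic vertices of minimal sets are standard.

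Now let this neighbour $i$ be non-isotropic, and let $x$ be its other neighbour in $J$. Reflection at $k$ gives $a'_{ii}=2+2a_{ik}$ and $a'_{ix}=a_{ix}<0$. By Theorem~\ref{test} these cannot both be negative, so $a_{ik}=-1$. Then $i$ becomes isotropic, with $a'_{ik}=1$, and the previous paragraph gives $a_{ix}=-1$. So $i$ is standard. The same reflection does not change the rows of the vertices not adjacent to $k$. Induction on the distance in $J$ to the nearest isotropic vertex now shows that every vertex is standard.

\emph{Suppose that $m=3$.} By Lemma~\ref{S}, $J$ has one or three isotropic vertices. If it has three, put $x_i=a_{i,i+1}/a_{i,i-1}$; non-symmetrizability means that $x_1x_2x_3\ne1$. The even pairs $\gamma_i=\alpha_i+\alpha_{i+1}$ form a system, with
\[
H_i=\frac{h_i}{a_{i,i+1}}+\frac{h_{i+1}}{a_{i+1,i}},\qquad
\gamma_i(H_i)=2,\qquad \gamma_j(H_i)=1+\frac1{x_i}+x_{i+1}\quad(j\ne i).
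\]
If one of the last three numbers vanishes, then all do, by Theorem~\ref{test}(b). This gives $x_1x_2=-1-x_1=1/x_3$, which is excluded. So all three equal $-1$, by Lemma~\ref{cycle}; that is, $x_{i+1}=-2-1/x_i$. If no $x_i$ were $-1$, we would have $(x_{i+1}+1)^{-1}=(x_i+1)^{-1}-1$, and summing over $i$ would give $0=-3$. Hence some $x_i$ equals $-1$, and then all do.

If only the vertex $1$ is isotropic, put $t=a_{13}/a_{12}$ and reflect at $1$. Then $a'_{22}=2+2a_{21}$ and $a'_{23}=a_{23}+a_{21}(1+t)$. If $a_{21}\le-2$, Theorem~\ref{test} gives $a'_{23}\ge0$, so $t<-1$. Similarly, $a_{31}\le-2$ implies $1/t<-1$. These cannot both hold, so the reflected triangle has a second isotropic vertex, and therefore three. Thus $a_{21}=a_{31}=-1$, and the previous case applies to the reflected triangle. It gives $t=-1$, since row $1$ is unchanged. It also gives $a_{23}=a_{32}=-1$, since $\alpha_2$ and $\alpha_3$ are two of the pairs $\gamma_i$ of the reflected triangle, with coroots $h_2$ and $h_3$.
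\end{proof}

\begin{lemma}\label{whole}
We have $m=n$.
\end{lemma}

\begin{proof}
Take a minimal set $J$. If it has just one isotropic vertex, reflect there. So we may assume that it has at least three. Consider an arc of $J$ from an isotropic vertex $k$ to the next one, $k'$. It is a path without chords. The sum of its vertices is an even pair $\gamma_k$ with coroot
\[
H_k=\frac{h_k}{a_{k,k+1}}-\sum_{k<i<k'}h_i+\frac{h_{k'}}{a_{k',k'-1}},\qquad \gamma_k(H_k)=2,\quad \alpha_k(H_k)=1.
\]
Indeed, when the coroots are scaled as in this formula, every entry on an edge of the path equals $1$, so \eqref{sum} simply adds coroots. Since $a_{k,k+1}=-a_{k,k-1}$, we have
\[
\sum_{k\in J\text{ isotropic}}H_k+\sum_{i\in J\text{ even}}h_i=0.
\]

Let $x$ be a vertex of the base outside $J$. By Theorem~\ref{test}, $\alpha_x$ is nonpositive on every summand, so it vanishes on each of them. Thus $x$ is not adjacent to an even vertex of $J$. If it were adjacent to an isotropic $k\in J$, then $(\alpha_k+\alpha_x)(H_k)=1$ would violate Theorem~\ref{test}. By indecomposability there is no such $x$.
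\end{proof}

Thus the original base is itself a minimal set, and $A$ is $q(n)^{(2)}$ by Lemma~\ref{standard}. This proves Theorem~\ref{regular}.

\section{Non-regular case}

\begin{theorem}\label{singular}
If some base has a singular vertex, then $A$ is $S(1,2,a)$ or $\D_{r,s}$.
\end{theorem}

\begin{proof}
Assume that $A$ is not of the form $S(1,2,a)$. In the given base let $a_{kj}=0\ne a_{jk}$, so that $k$ is isotropic and $j$ is even. The set $L=\{l:a_{kl}\ne0\}$ is nonempty. Its elements are non-isotropic, by Lemma~\ref{S} applied to $k,l,j$. The pairs $\alpha_k$ and $\alpha_k+\alpha_j$ both have coroot $h_k$. They are compatible, because $[h_k,X_j]=[h_k,Y_j]=0$.

Fix $l\in L$, and put $y=a_{lk}+a_{lj}\le a_{lk}<0$. The sum $(\alpha_k+\alpha_j)+\alpha_l$ is compatible with $\alpha_k$ and has coroot $h_l+yh_k/a_{kl}$. On this coroot its own weight takes the value $2+2y$, while $\alpha_k$ takes the negative value $a_{lk}$. Theorem~\ref{test} forces $y=-1$. Hence $l$ is even, $a_{lk}=-1$, and $a_{lj}=a_{jl}=0$. Adding $\alpha_k$ to this sum gives an even pair
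\[
\gamma_l=2\alpha_k+\alpha_j+\alpha_l,\qquad H_l=\frac{2h_k}{a_{kl}}-h_l,\qquad\gamma_l(H_l)=2.
\]
We test it three times.

\emph{Against $\alpha_j$.} These pairs are compatible, since $2\alpha_k+\alpha_l$ is not a root by \eqref{zero}. As $\alpha_j(H_l)=0$, we get $0=\gamma_l(h_j)=2a_{jk}+2$. So $a_{jk}=-1$.

\emph{Against $\gamma_{l'}$, for $l'\in L\setminus\{l\}$.} With $t=a_{kl'}/a_{kl}$ we get $2+2t-a_{ll'}\le0$, so $t\le-1$. By symmetry $1/t\le-1$. Hence $t=-1$ and $a_{ll'}=0$. In particular $|L|\le2$.

\emph{Against $\alpha_x$, for $x\notin L\cup\{j,k\}$.} Here $\alpha_x(H_l)=-a_{lx}\ge0$. So $a_{lx}=a_{xl}=0$, and $0=\gamma_l(h_x)=2a_{xk}+a_{xj}$. If $a_{xk}\ne0$, then $x$ is even by Corollary~\ref{entries}, because $a_{kx}=0$. This would give $2a_{xk}+a_{xj}<0$. Hence $a_{xk}=a_{xj}=0$.

So $\{k\}\cup L$ is a short or long arm as in Table~\ref{tab}, joined to the other vertices only by the entry $a_{jk}=-1$. We have also shown that $a_{xj}=0$ for all $x\ne j$. The argument therefore applies to every neighbour of $j$ in place of $k$. By indecomposability, the matrix of our base is $\D_{r,s}$. This matrix has no regular isotropic vertex, so by Lemma~\ref{reflection} it does not result from a reflection. It is thus the original matrix $A$.
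\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For symmetrizable $A$ this is the theorem of van de Leur \cite{L86,L89}. For non-symmetrizable $A$, apply Theorem~\ref{regular} or Theorem~\ref{singular}.
\end{proof}

\section{Description of the superalgebras $\g(\D_{r,s})$}\label{descr}

It remains to show that the family added to the list really occurs. We extend the description of $D(2,1,0)$ and $\widehat D(2,1,0)$ in \cite[\S9]{HS}, where realizations of $q(n)^{(2)}$ and $S(1,2,a)$ are also given.

Let $U,V,W$ be two-dimensional spaces, with weights $\pm\varepsilon,\pm\eta,\pm\theta$ and standard Cartan elements $H_U,H_V,H_W$. The superalgebra $\fl=psl(2|2)$ has even part $sl(U)\oplus sl(V)$ and odd part $U\otimes V\otimes W$. The algebra $sl(W)$ acts on it by derivations that preserve its nondegenerate invariant form. So $sl(W)$ also acts on the affinization $\widehat\fl=\fl[z,z^{-1}]\oplus\mathbb CK\oplus\mathbb C\,z\partial_z$. Let $\delta$ be the weight of $z$.

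\begin{proposition}
We have $\g(\D_{r,s})\cong sl(W)\ltimes(\fl^{\oplus r}\oplus\widehat\fl^{\,\oplus s})$, with the diagonal action. This superalgebra has finite growth, and it is finite-dimensional when $s=0$.
\end{proposition}

\begin{proof}
Put $\alpha_j=2\theta$ and $h_j=H_W$. In each summand take root vectors for
\[
\alpha_k=\varepsilon-\eta-\theta,\qquad\alpha_l=2\eta,\qquad\text{and, in $\widehat\fl$,}\quad\alpha_{l'}=\delta-2\varepsilon,
\]
and for their negatives. The coroots are $\frac12(H_U+H_V)$, $H_V$, and $-H_U$ plus a nonzero multiple of $K$. No difference of two of these roots is a root, and their matrix is $\D_{r,s}$. The roots are independent, and so are the coroots. The Cartan subalgebra has dimension $1+2r+4s=n+s$, and $s$ is the corank of $\D_{r,s}$.

In each arm, $X_k$, $X_l$, $[X_j,X_k]$ and their opposites are Chevalley generators of $psl(2|2)$. Adding $X_{l'}$ and $Y_{l'}$ gives the loop algebra. So these vectors and the Cartan subalgebra generate the semidirect product. Every nonzero root vector has a nonzero bracket with the opposite root space, so no nonzero ideal meets the Cartan subalgebra trivially. This proves the isomorphism.

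Finally, root spaces have dimension at most $2$. In each summand $\widehat\fl$ the roots fall into finitely many classes modulo $\delta=2\alpha_k+\alpha_j+\alpha_l+\alpha_{l'}$. Hence the graded components have bounded dimension.
\end{proof}

\end{document}
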